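\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{cite}
\usepackage[footnotesize]{caption}

\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\pmatr}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title{\textbf{One-parameter seesaw model from $\boldsymbol{S_4\times U(1)}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct a supersymmetric $S_4\times U(1)$ model with two right-handed neutrinos in which the light neutrino mass matrix is fixed up to its overall scale. The right-handed neutrinos share a single off-diagonal mass term. The mass ratio and relative phase that appear in the Littlest Seesaw therefore drop out, and neither a CP symmetry nor additional $Z_3$ factors are needed. The symmetries allow no higher order flavon operators in the superpotential. For non-zero flavon VEVs the $F$-term conditions have exactly two inequivalent alignments, which are CP conjugates. The model gives $m_1=0$, $m_2/m_3=0.1727$, $\sin^2\theta_{12}=0.3003$, $\sin^2\theta_{13}=0.02225$, $\sin^2\theta_{23}=0.532$ and $\delta_{\rm CP}=180^\circ\pm11^\circ$, the sign distinguishing the two vacua. With the upper sign, one input mass places all six oscillation parameters inside the $1\sigma$ ranges of a December 2026 global fit. That fit disfavours the TM$_1$ solar angle of the Littlest Seesaw at $2.6\sigma$.
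\end{abstract}

\section{Introduction}

Neutrino oscillation parameters are now measured at the percent level~\cite{JUNO,fit,otherfits}, but we do not know why they take their values. The seesaw mechanism~\cite{seesaw} explains why neutrinos are light. Even with only two right-handed neutrinos~\cite{2RHN}, however, it has enough couplings to fit any mixing matrix. It becomes testable at low energies when a family symmetry removes most of these couplings.

A well studied example is the Littlest Seesaw~\cite{LS}. King and Luhn~\cite{KL} derived it from $S_4\times U(1)$ in the form
\begin{equation}
m^\nu=m_{\rm atm}\pmatr{0&0&0\\0&1&1\\0&1&1}+m_{\rm sol}\,e^{i\eta}\pmatr{1&1&3\\1&1&3\\3&3&9}.
\label{LS}
\end{equation}
By adding CP and five $Z_3$ symmetries they restricted $e^{i\eta}$ to the cube roots of unity. Once $\eta=-2\pi/3$ is selected, two real parameters remain, and they are fitted to the two mass splittings. The matrix has TM$_1$ mixing, $|U_{e1}|^2=2/3$, which for the measured reactor angle means $\sin^2\theta_{12}=0.318$. After the 207-day JUNO measurement~\cite{JUNO}, the global fit of~\cite{fit} finds $\sin^2\theta_{12}=0.3033^{+0.0057}_{-0.0056}$, which is $2.6\sigma$ lower.

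Later work has supplied many other alignments. Tri-direct CP models~\cite{tridirect} have two parameters once an alignment parameter and a phase are fixed by model building. Modular fixed points~\cite{modular} lead to models with three parameters. The recent surveys~\cite{Shang,Hao} include viable modular models which depart from TM$_1$. In all of these the relative strength of the two right-handed neutrinos is fitted. The special ratio $m_{\rm atm}/m_{\rm sol}=11$ was studied in~\cite{KingNishi}; it gives $\mu\tau$ reflection symmetry and retains TM$_1$.

The closest precedents for a model with no free ratio are the fully constrained mass matrices of Krishnan, Harrison and Scott~\cite{KHS} and of Krishnan~\cite{Krishnan}. The former have a trimaximal second column, for which $\sin^2\theta_{12}>1/3$, outside the present $3\sigma$ range. The latter has TM$_1$ mixing with $\theta_{23}=45^\circ$ and $\delta_{\rm CP}=-90^\circ$. Its solar angle is thus $2.6\sigma$ high, and its phase is disfavoured at $1.9\sigma$~\cite{fit}. The deformation of this mixing pattern in~\cite{Barger1} keeps the same solar angle. Empirical relations for the ratio of mass splittings have also been proposed~\cite{Alikhanov,Barger2}.

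In this paper we give a model with one continuous parameter which agrees with all six oscillation parameters within $1\sigma$. We know of no earlier model that does so. It uses only $S_4\times U(1)$ and the usual $U(1)_R$. Three of its ingredients are known:
\begin{itemize}
\item an off-diagonal right-handed mass gives a light mass matrix of the form $ab^T+ba^T$, as in~\cite{Gavela} (see also~\cite{Rink});
\item driving fields~\cite{AF} can align flavons through orthogonality conditions~\cite{AKLS,LS};
\item holomorphy can forbid operators to all orders~\cite{LNS}.
\end{itemize}
What we add is a viable pair of directions $a,b$, and a superpotential which enforces them exactly and uniquely up to CP. The model is indirect in the terminology of~\cite{KL}, since no residual subgroup of $S_4$ is used in the neutrino sector.

Section~\ref{overview} presents the idea and the predictions. Section~\ref{align} solves the vacuum alignment. Section~\ref{model} assigns charges and proves that the superpotential is complete. Section~\ref{corr} estimates the remaining corrections and charged lepton flavour violation, and Section~\ref{concl} concludes. Appendix~\ref{group} collects the $S_4$ contractions, and Appendix~\ref{analytic} derives the masses and mixing parameters in closed form.

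\section{One-parameter seesaw from $\boldsymbol{S_4}$: an overview}
\label{overview}

The lepton doublets form a triplet $L\sim{\bf 3'}$ of $S_4$. The right-handed neutrinos $N^c_a,N^c_b$ and the Higgs doublets are singlets. Each right-handed neutrino couples to one triplet flavon, and the $U(1)$ symmetry allows only a mixed mass term,
\begin{equation}
\frac{y_a}{\Lambda}(L\phi_a)H_uN^c_a+\frac{y_b}{\Lambda}(L\phi_b)H_uN^c_b+MN^c_aN^c_b\,.
\end{equation}
Suppose that $\vev{\phi_a}\propto a$ and $\vev{\phi_b}\propto b$ in the basis of diagonal charged leptons. Then
\begin{equation}
m^D=\pmatr{\mu_a\,a&\mu_b\,b},\qquad M_R=\pmatr{0&M\\M&0},
\end{equation}
with complex masses $\mu_a,\mu_b$, and the seesaw formula gives
\begin{equation}
m^\nu=-m^DM_R^{-1}m^{DT}=-\frac{\mu_a\mu_b}{M}\left(ab^T+ba^T\right).
\label{seesaw}
\end{equation}
All couplings and all VEV normalisations occur in one common factor. Its phase is removed by rephasing $L$, leaving the single parameter $m_*=|\mu_a\mu_b/M|$. Every dimensionless neutrino observable is a function of the two directions alone. For example,
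\begin{equation}
\frac{m_3-m_2}{m_3+m_2}=\frac{|a^\dagger b|}{\|a\|\,\|b\|}\equiv c\,.
\label{overlap}
\end{equation}
The measured splittings require $c=0.7064\pm0.0014$.\footnote{For $m_1=0$, the relation of~\cite{Alikhanov} is the statement $c=1/\sqrt2$. Our value, $c^2=109/219$, is close to this but not equal to it.}

With $\omega=e^{2\pi i/3}$, the directions to be derived in Section~\ref{align} are
\begin{equation}
a=\pmatr{1\\2\\2+i\sqrt3},\qquad b=\pmatr{i\sqrt3\\-7\omega\\3+2i\sqrt3}.
\label{ab}
\end{equation}
They give
\begin{equation}
m^\nu=m_*\pmatr{2i\sqrt3&2-3\omega&4i\sqrt3\\2-3\omega&-28\omega&24+\omega\\4i\sqrt3&24+\omega&14i\sqrt3}.
\label{mnu}
\end{equation}
This matrix is diagonalised exactly in Appendix~\ref{analytic}. The ordering is normal, with
\begin{equation}
m_1=0,\qquad \frac{m_2}{m_3}=\frac{\sqrt{219}-\sqrt{109}}{\sqrt{219}+\sqrt{109}}=0.17268\,.
\end{equation}
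The TM$_1$ column is replaced by
\begin{equation}
\left(|U_{e1}|^2,|U_{\mu1}|^2,|U_{\tau1}|^2\right)=\tfrac1{440}\,(301,\,36,\,103),
\end{equation}
and the mixing parameters are
\begin{equation}
\theta_{12}=33.23^\circ,\qquad\theta_{13}=8.58^\circ,\qquad\theta_{23}=46.84^\circ,\qquad\delta_{\rm CP}=191.0^\circ .
\end{equation}
The only other vacuum has the complex conjugate matrix, with the same masses and angles and $\delta_{\rm CP}=169.0^\circ$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|cc|c|}\hline
&global fit~\cite{fit}&Eq.~\eqref{mnu}&pull&benchmark of~\cite{KL}\\\hline
real input parameters&&1&&2\\\hline
$\Delta m^2_{21}$ ($10^{-5}$ eV$^2$)&$7.42\pm0.07$&7.462&$+0.60$&7.38\\
$\Delta m^2_{31}$ ($10^{-3}$ eV$^2$)&$2.506^{+0.016}_{-0.014}$&2.502&$-0.26$&2.48\\
$\sin^2\theta_{12}$&$0.3033^{+0.0057}_{-0.0056}$&0.3003&$-0.53$&0.318\\
$\sin^2\theta_{13}$&$0.02212^{+0.00054}_{-0.00055}$&0.02225&$+0.24$&0.0227\\
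$\sin^2\theta_{23}$&$0.546^{+0.017}_{-0.024}$&0.532&$-0.58$&0.486\\
$\delta_{\rm CP}$ ($^\circ$)&$194^{+22}_{-20}$&191&$-0.15$&267\\\hline
\end{tabular}
\caption{The model for $m_*=0.991$ meV, compared with the normal ordering fit of~\cite{fit}. Pulls are in units of the quoted one-sided errors. In the conjugate vacuum the last pull is $-1.25$. The benchmark of~\cite{KL} was fitted to older data; a refit would shift its masses, but its solar angle is tied to $\theta_{13}$ by TM$_1$.}
\label{tab:pred}
\end{table}

Table~\ref{tab:pred} compares these values with the data. The squared pulls add up to $1.1$. This number is only indicative, since it ignores correlations and the non-Gaussian likelihood in $\theta_{23}$ and $\delta_{\rm CP}$. The same value of $m_*$ gives
\begin{equation}
m_2=8.64\ {\rm meV},\qquad m_3=50.02\ {\rm meV},\qquad m_{ee}=2\sqrt3\,m_*=3.43\ {\rm meV}.
\end{equation}

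We should be clear about what this agreement means. We chose Eq.~\eqref{ab} among vectors with small entries in $\mathbb Z[\omega]$ with the measured values in view, and then built the flavon sector to produce it. The alignment $(1,3,1)$ and the phase of the Littlest Seesaw were likewise selected for their phenomenology. Agreement with present data is therefore not in itself evidence for the model. Our result is that a theory with this degree of rigidity exists and is viable. Once it is written down, no superpotential coupling can adjust its dimensionless predictions.

\section{Vacuum alignment}
\label{align}

We use eight flavons, $\phi_\mu,\phi_\tau,\chi_1,\chi_2,\chi_3,\chi_4,\phi_a,\phi_b$, all in the ${\bf 3'}$. We work in the real basis of Appendix~\ref{group}, where the contractions are
\begin{equation}
\begin{gathered}
(xy)=x\cdot y,\qquad x\circ y=(x_2y_3+x_3y_2,\;x_3y_1+x_1y_3,\;x_1y_2+x_2y_1),\\
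[xyz]=x\cdot(y\circ z),\qquad \det(xyz)=x\cdot(y\times z),\qquad
\{xxyz\}=\sum_{\rm cyclic}x_1^2\,(y_2z_2-y_3z_3).
\end{gathered}
\end{equation}
No complex conjugation is implied by the dot. The driving fields are two triplets $Z_\mu,Z_\tau\sim{\bf 3'}$ and singlets $X_i\sim{\bf 1}$, $X'_i\sim{\bf 1'}$. Their VEVs vanish, so the alignment conditions are $\partial W/\partial Z=\partial W/\partial X=0$. The superpotential is
\begin{equation}
\begin{aligned}
W^{\rm flavon}={}&Z_\mu\cdot(\phi_\mu\circ\phi_\mu)+Z_\tau\cdot(\phi_\tau\circ\phi_\tau)+X_1(\phi_\mu\phi_\tau)\\
&+X_2(\chi_1\chi_1)+X_3\Big(\sum\nolimits_i\chi_{1,i}^4+g\,(\chi_1\chi_1)^2\Big)\\
&+X_4[\phi_\tau\chi_1\chi_2]+X_5[\phi_\mu\chi_1\chi_2]\\
&+X_6(\chi_2\chi_3)+X'_7\Big(\{\phi_\mu\phi_\mu\chi_2\chi_3\}+g'\,(\phi_\mu\circ\phi_\mu)\cdot(\chi_2\times\chi_3)\Big)\\
&+X'_8\det(\phi_\tau\chi_3\phi_a)+X_9[\chi_2\chi_2\phi_a]\\
&+X_{10}(\phi_\mu\chi_4)+X'_{11}\det(\chi_2\phi_a\chi_4)\\
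&+X_{12}[\phi_\mu\chi_4\phi_b]+X_{13}[\chi_1\chi_3\phi_b]\,.
\end{aligned}
\label{Wflavon}
\end{equation}
Each driving field also carries a non-zero complex coupling and a power of $\Lambda$. We omit these because they cancel from the $F$-term conditions. The constants $g,g'$ are arbitrary. Every condition is homogeneous in each flavon, so only directions are constrained. We now find all solutions in which no flavon vanishes.

We begin with the three primary flavons. The condition $\phi\circ\phi=0$ allows only one non-zero component. Hence $\phi_\mu$ and $\phi_\tau$ lie along coordinate axes, and $X_1$ makes these axes different. A permutation in $S_4$ brings them to
\begin{equation}
\vev{\phi_\mu}\propto(0,1,0)^T,\qquad\vev{\phi_\tau}\propto(0,0,1)^T.
\label{mutau}
\end{equation}
Next let $t_i=\chi_{1,i}^2$. The $X_2$ and $X_3$ conditions give $\sum t_i=\sum t_i^2=0$ for any $g$. The first two elementary symmetric functions of the $t_i$ then vanish, so the $t_i$ are the three cube roots of one non-zero number. This leaves eight directions for $\chi_1$, namely $(1,\pm\omega^2,\pm\omega)$ with independent signs and their complex conjugates. The diagonal elements of $S_4$ preserve the directions in Eq.~\eqref{mutau} and remove the signs. Thus
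\begin{equation}
\vev{\chi_1}\propto(1,\omega^2,\omega)^T\qquad\text{or its complex conjugate.}
\label{chi1}
\end{equation}
We take the first option. Since $\phi_\mu\circ\phi_\mu=0$, the $g'$ term drops out as well.

Each of the remaining five lines of Eq.~\eqref{Wflavon} is a pair of linear equations for one new flavon, whose components we call $(x_1,x_2,x_3)$. For $\chi_2$ the equations are
\begin{equation}
\omega^2x_1+x_2=0,\qquad \omega x_1+x_3=0
\qquad\Longrightarrow\qquad\vev{\chi_2}\propto(1,-\omega^2,-\omega)^T.
\end{equation}
For $\chi_3$ they are
\begin{equation}
x_1-\omega^2x_2-\omega x_3=0,\qquad x_1+\omega x_3=0
\qquad\Longrightarrow\qquad\vev{\chi_3}\propto(1,2\omega,-\omega^2)^T.
\end{equation}
The first neutrino flavon then obeys
\begin{equation}
x_2-2\omega x_1=0,\qquad x_1-\omega x_2-\omega^2x_3=0
\qquad\Longrightarrow\qquad\vev{\phi_a}\propto(1,2\omega,\omega-2)^T.
\label{phia}
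\end{equation}
These directions give $\chi_2\times\phi_a\propto(4\omega^2-1,\,2-2\omega,\,\omega-1)=(\omega-1)(2+3\omega,\,-2,\,1)$. The equations for $\chi_4$ are therefore
\begin{equation}
x_2=0,\qquad(2+3\omega)x_1-2x_2+x_3=0
\qquad\Longrightarrow\qquad\vev{\chi_4}\propto(1,0,-2-3\omega)^T.
\end{equation}
Finally, $\chi_1\circ\chi_3\propto(-2-3\omega,\,1+2\omega,\,\omega-1)$, so that $\phi_b$ obeys
\begin{equation}
x_3=(2+3\omega)x_1,\qquad-(2+3\omega)x_1+(1+2\omega)x_2+(\omega-1)x_3=0\,.
\end{equation}
Eliminating $x_3$ gives $(1+2\omega)x_2=(2-\omega)(2+3\omega)x_1=-7\omega^2x_1$, and hence
\begin{equation}
\vev{\phi_b}\propto(1+2\omega,\,-7\omega^2,\,\omega-4)^T.
\label{phib}
\end{equation}

At each step the two equations are independent, so the new direction is unique. With the $g$ and $g'$ terms gone, the conditions are polynomials with real coefficients. The second option in Eq.~\eqref{chi1} therefore conjugates every direction. It follows that, up to $S_4$ and rescalings of the individual flavons, there are exactly two solutions. They give opposite non-zero Jarlskog invariants (Appendix~\ref{analytic}) and so are inequivalent. No CP symmetry has been imposed on the couplings.

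Multiplying the second and third components of Eqs.~\eqref{phia} and~\eqref{phib} by $\omega^2$ turns them into Eq.~\eqref{ab}. This amounts to a rephasing of $L_\mu$ and $L_\tau$.

\section{A concrete model}
\label{model}

The fields and their charges are given in Table~\ref{tab:charges}. The lepton superpotential is
\begin{equation}
\begin{aligned}
W^{\rm lepton}={}&\frac{y_\tau}{\Lambda}(L\phi_\tau)H_dE^c_\tau+\frac{y_\mu}{\Lambda}(L\phi_\mu)H_dE^c_\mu+\frac{y_e}{\Lambda^2}[L\phi_\mu\phi_\tau]H_dE^c_e\\
&+\frac{y_a}{\Lambda}(L\phi_a)H_uN^c_a+\frac{y_b}{\Lambda}(L\phi_b)H_uN^c_b+\frac{\lambda}{\Lambda}(\phi_\mu\phi_\mu)N^c_aN^c_b\,,
\end{aligned}
\label{Wlepton}
\end{equation}
with arbitrary non-zero complex couplings.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|cccccccc|}\hline
Higgs and leptons&$H_u$&$H_d$&$L$&$E^c_e$&$E^c_\mu$&$E^c_\tau$&$N^c_a$&$N^c_b$\\
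$S_4$&$\bf 1$&$\bf 1$&$\bf 3'$&$\bf 1$&$\bf 1$&$\bf 1$&$\bf 1$&$\bf 1$\\
$U(1)$&0&0&$-42$&$-376$&$-159$&$-175$&$-179$&$-223$\\\hline
flavons&$\chi_1$&$\phi_\mu$&$\chi_2$&$\chi_3$&$\phi_\tau$&$\phi_a$&$\chi_4$&$\phi_b$\\
$S_4$&$\bf 3'$&$\bf 3'$&$\bf 3'$&$\bf 3'$&$\bf 3'$&$\bf 3'$&$\bf 3'$&$\bf 3'$\\
$U(1)$&200&201&203&208&217&221&232&265\\\hline
driving fields&$Z_\mu$&$Z_\tau$&$X_1$&$X_2$&$X_3$&$X_4$&$X_5$&$X_6$\\
$S_4$&$\bf 3'$&$\bf 3'$&$\bf 1$&$\bf 1$&$\bf 1$&$\bf 1$&$\bf 1$&$\bf 1$\\
$U(1)$&$-402$&$-434$&$-418$&$-400$&$-800$&$-620$&$-604$&$-411$\\\hline
driving fields&$X'_7$&$X'_8$&$X_9$&$X_{10}$&$X'_{11}$&$X_{12}$&$X_{13}$&\\
$S_4$&$\bf 1'$&$\bf 1'$&$\bf 1$&$\bf 1$&$\bf 1'$&$\bf 1$&$\bf 1$&\\
$U(1)$&$-813$&$-646$&$-627$&$-433$&$-656$&$-698$&$-673$&\\\hline
\end{tabular}
\caption{Field content. The $U(1)_R$ charge is 1 for leptons, 2 for driving fields and 0 otherwise. The $U(1)$ charges are one convenient choice; any choice that allows the same operators gives the same predictions.}
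\label{tab:charges}
\end{table}

We now show that Eqs.~\eqref{Wflavon} and~\eqref{Wlepton} are the most general superpotential to all orders in the flavons. We disregard extra factors of the neutral product $H_uH_d$, whose effects are of order $v_uv_d/\Lambda^2$. By $U(1)_R$, a term contains either one driving field or two lepton fields. By gauge invariance the lepton structures are $LH_dE^c$, $LH_uN^c$, $N^cN^c$ and $LH_uLH_u$. In each case a product of flavons has to cancel a known charge.

Write the flavon charges as $200+k$, with
\begin{equation}
k\in K=\{0,1,3,8,17,21,32,65\}.
\end{equation}
A product of $d$ flavons has charge between $200d$ and $265d$. No product can supply the charge 84 needed by $LH_uLH_u$, or the charge 358 needed by $N^c_aN^c_a$. These operators are therefore absent. Every other required charge determines $d$, and we take the cases in turn.

For $d=1$ the flavon is unique, since all charges differ. For $d=2$ the 36 sums of two elements of $K$, with repetition allowed, are
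\begin{equation}
\begin{aligned}
K_2=\{&0,1,2,3,4,6,8,9,11,16,17,18,20,21,22,24,25,29,\\
&32,33,34,35,38,40,42,49,53,64,65,66,68,73,82,86,97,130\}.
\end{aligned}
\end{equation}
They are all distinct, so a pair of flavons is determined by its charge. Moreover $46\notin K_2$, which forbids $N^c_bN^c_b$.

For $d=3$ the required sums of offsets are
\begin{equation}
\begin{gathered}
4=0+1+3,\qquad20=0+3+17,\qquad27=3+3+21,\qquad46=8+17+21,\\
56=3+21+32,\qquad73=0+8+65,\qquad98=1+32+65.
\end{gathered}
\end{equation}
For each such sum $\sigma$, the list $K_2$ shows that $\sigma-k\in K_2$ only when $k$ is one of the displayed summands. The remaining pair is then fixed, so each triple is unique.

For $d=4$ the required sums are 0 and 13. The first gives $\chi_1^4$. The second needs one offset 8, because $4\times3<13$, and the remaining 5 can only be $1+1+3$. This gives $\phi_\mu^2\chi_2\chi_3$.

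Thus each allowed term has exactly the flavon content shown in Eqs.~\eqref{Wflavon} and~\eqref{Wlepton}. Appendix~\ref{group} shows that we have included every $S_4$ contraction of these fields, which completes the proof.

The $F$-terms leave the sizes and phases of the eight VEVs free. Flat directions of this kind are usual in driving field models, and some are present in~\cite{KL}. We assume, as is customary, that supersymmetry breaking stabilises the VEVs at non-zero values well below $\Lambda$. For example, suppose it adds $\sum_\phi V_\phi(\phi^\dagger\phi)$ to the potential, with each $V_\phi$ minimised away from the origin. The alignments of Section~\ref{align} have zero $F$-term energy for any norms, so they are then exactly the global minima. We do not derive the functions $V_\phi$. The norms and phases of the VEVs enter $m^\nu$ only through its overall factor.

We can now read off the mass matrices. Since $\vev{\phi_\mu}\circ\vev{\phi_\tau}\propto(1,0,0)^T$, the charged lepton matrix is exactly diagonal. With $\epsilon_i=\|\vev{\phi_i}\|/\Lambda$, its entries have moduli
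\begin{equation}
m_e=|y_e|\,\epsilon_\mu\epsilon_\tau v_d,\qquad m_\mu=|y_\mu|\,\epsilon_\mu v_d,\qquad m_\tau=|y_\tau|\,\epsilon_\tau v_d\,.
\end{equation}
These three masses are fitted, and their phases are absorbed in the $E^c$ fields. The neutrino terms are those of Section~\ref{overview}, with $|M|=|\lambda|\epsilon_\mu^2\Lambda$. They give Eq.~\eqref{mnu} or its conjugate, where
\begin{equation}
m_*=\frac{|y_ay_b|\,\epsilon_a\epsilon_b\,v_u^2}{\sqrt{876}\,|M|}\,.
\end{equation}
As an illustration, take $\tan\beta=2$, $\Lambda=10^{16}$ GeV and couplings of order one. Then $\epsilon_\tau\approx0.02$ and $\epsilon_\mu\approx1.4\times10^{-3}$, and the electron mass needs $|y_e|\approx0.2$. The heavy mass is $|M|\approx2\times10^{10}$ GeV, and $m_*\approx1$ meV is obtained for $\epsilon_a\approx\epsilon_b\approx5\times10^{-3}$.

\section{Corrections and charged lepton flavour violation}
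\label{corr}

The results above are exact for the superpotential. The K\"ahler potential and renormalisation group running are not protected, and for these we give order of magnitude estimates.

K\"ahler terms do not move the zeros of the $F$-terms. They do change the lepton kinetic terms, by operators such as $L^\dagger L\,\phi^\dagger\phi/\Lambda^2$~\cite{Kahler}. A redefinition of the $N^c$ fields cancels in the seesaw formula. Canonical normalisation of $L$ and $E^c$ changes $a$ and $b$ at relative order $\epsilon^2$, where $\epsilon$ is the largest VEV in units of $\Lambda$. In the example above, with the $\chi_i$ VEVs no larger than that of $\phi_\tau$, this is $\epsilon^2\sim5\times10^{-4}$.

Running between $M$ and the superpartner scale $\tilde m$ rescales the $\tau$ components of $a$ and $b$ by a relative amount of size~\cite{RG}
\begin{equation}
\frac{1}{16\pi^2}\left(\frac{m_\tau}{v_d}\right)^2\ln\frac{|M|}{\tilde m}\sim6\times10^{-5}.
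\end{equation}
The effect of the neutrino Yukawa couplings above $M$ is smaller still. The spectrum is hierarchical, so there is no degeneracy to enhance these corrections. At small $\tan\beta$ we therefore expect the predictions to hold to about $10^{-3}$, well below the present errors. At large $\tan\beta$ the corrections would have to be included.

The neutrino Yukawa couplings also induce off-diagonal slepton masses~\cite{LFV}. For universal soft terms $m_0$ and $A_0$ at the scale $\Lambda$, the leading logarithm is
\begin{equation}
|m^2_{\tilde L,e\mu}|\approx\frac{3m_0^2+A_0^2}{8\pi^2}
\left|\frac{|y_a|^2\epsilon_a^2}{12}\,a_ea_\mu^*+\frac{|y_b|^2\epsilon_b^2}{73}\,b_eb_\mu^*\right|\ln\frac{\Lambda}{|M|}\,.
\end{equation}
In our example this is below $10^{-5}m_0^2$ for $A_0\sim m_0$. As in~\cite{KL}, $\mu\to e\gamma$ is strongly suppressed because the neutrino Yukawa couplings come from non-renormalisable operators.

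\section{Conclusions}
\label{concl}

We have constructed a seesaw model in which one mass scale determines the neutrino spectrum and the whole PMNS matrix, up to the sign of CP violation. It goes beyond the $S_4\times U(1)$ Littlest Seesaw of~\cite{KL} in four ways:
\begin{enumerate}
\item The ratio $m_2/m_3$ is an output, so there is one continuous parameter instead of two.
\item No CP or $(Z_3)^5$ symmetry is needed, and the only discrete choice of alignment is between CP conjugates.
\item Higher order flavon operators in the superpotential are absent, rather than suppressed.
\item All six oscillation parameters lie within $1\sigma$ of the fit~\cite{fit}. The solar angle does not suffer from the tension which affects TM$_1$ models, including the fully constrained model of~\cite{Krishnan}.
\end{enumerate}

There are costs. The flavon sector is of similar size to that of~\cite{KL}, with eight triplets in place of eleven multiplets, but it uses non-renormalisable driving terms and large $U(1)$ charges. The alignments were selected to match the data and do not follow from a residual symmetry. The stabilisation of the VEV norms is assumed. The two heavy neutrinos are degenerate at leading order, so the leptogenesis results for the Littlest Seesaw do not carry over, and we have not studied the baryon asymmetry.

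The model is easy to falsify. It requires $\Delta m^2_{21}/\Delta m^2_{31}=0.02982$ and $\sin^2\theta_{12}=0.3003$, both of which JUNO is expected to measure to better than one percent~\cite{JUNOfuture}. It also requires the second octant, $\sin^2\theta_{23}=0.532$, and small but non-zero CP violation, $|\sin\delta_{\rm CP}|=0.19$. A first octant $\theta_{23}$ or nearly maximal CP violation would rule it out.

\appendix
\section*{Appendix}

\section{$\boldsymbol{S_4}$ group theory}
\label{group}

We realise the ${\bf 3'}$ as the 24 signed permutation matrices with an even number of minus signs. They are generated by
\begin{equation}
S=\pmatr{1&0&0\\0&-1&0\\0&0&-1},\qquad T=\pmatr{0&1&0\\0&0&1\\1&0&0},\qquad U=\pmatr{1&0&0\\0&0&1\\0&1&0}.
\end{equation}
This is the ${\bf 3'}$ of~\cite{KL} in a real basis. The singlet ${\bf 1'}$ is odd under $U$ and invariant under $S$ and $T$, and ${\bf 3}={\bf 1'}\otimes{\bf 3'}$. The product of two triplets is
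\begin{equation}
{\bf 3'}\otimes{\bf 3'}=({\bf 1}\oplus{\bf 2}\oplus{\bf 3'})_{\rm sym}\oplus{\bf 3}_{\rm antisym}\,.
\label{kron}
\end{equation}
The four components are $(xy)$, the traceless part of $(x_1y_1,x_2y_2,x_3y_3)$, $x\circ y$ and $x\times y$. The contractions needed in the text follow.
\begin{itemize}
\item Two triplets contain one ${\bf 1}$, namely $(xy)$, and one ${\bf 3'}$, namely $x\circ y$.
\item Three triplets contain one ${\bf 1}$, namely $[xyz]$, and one ${\bf 1'}$, namely $\det(xyz)$.
\item A quartic invariant of a single triplet must be even in each component, by the sign changes, and symmetric under permutations. It is therefore a combination of $\sum_ix_i^4$ and $(xx)^2$.
\item In $xxyz$ the pair $xx$ lies in ${\bf 1}\oplus{\bf 2}\oplus{\bf 3'}$. By Eq.~\eqref{kron}, a ${\bf 1'}$ can arise only from ${\bf 2}\otimes{\bf 2}$ or ${\bf 3'}\otimes{\bf 3}$, once each. These contractions are $\{xxyz\}$ and $(x\circ x)\cdot(y\times z)$.
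\end{itemize}

\section{Analytic formulas for masses and mixing}
\label{analytic}

We use the convention $W\supset\frac12\nu^Tm^\nu\nu$, in which the PMNS matrix $U$ satisfies $U^Tm^\nu U={\rm diag}(m_1,m_2,m_3)$. Consider $m^\nu=m_*(ab^T+ba^T)$ for any linearly independent, non-orthogonal $a$ and $b$; this structure was analysed in~\cite{Gavela}. Define
\begin{equation}
P=\|a\|^2\|b\|^2,\qquad a^\dagger b=c\sqrt P\,e^{i\sigma},\qquad\hat a=\frac{a}{\|a\|},\qquad\hat b=e^{-i\sigma}\frac{b}{\|b\|},
\end{equation}
so that $\hat a^\dagger\hat b=c$ with $0<c<1$. The vectors $w_\pm=(\hat a\pm\hat b)/\sqrt{2(1\pm c)}$ are orthonormal, and
\begin{equation}
m^\nu=m_*\sqrt P\,e^{i\sigma}\left[(1+c)\,w_+w_+^T-(1-c)\,w_-w_-^T\right].
\end{equation}
Hence
\begin{equation}
m_1=0,\qquad m_2=m_*\sqrt P\,(1-c),\qquad m_3=m_*\sqrt P\,(1+c),
\end{equation}
which proves Eq.~\eqref{overlap}. The columns of $U$ are proportional to $a\times b$, $w_-^*$ and $w_+^*$. It follows that
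\begin{equation}
|U_{\alpha1}|^2=\frac{|(a\times b)_\alpha|^2}{P(1-c^2)},\qquad
|U_{\alpha2}|^2=\frac{A_\alpha-2B_\alpha/c}{2P(1-c)},\qquad
|U_{\alpha3}|^2=\frac{A_\alpha+2B_\alpha/c}{2P(1+c)},
\label{moduli}
\end{equation}
where
\begin{equation}
A_\alpha=\|b\|^2|a_\alpha|^2+\|a\|^2|b_\alpha|^2,\qquad B_\alpha={\rm Re}\left(a_\alpha^*b_\alpha\;b^\dagger a\right).
\end{equation}

For the vectors in Eq.~\eqref{ab} we have
\begin{equation}
\begin{gathered}
\|a\|^2=12,\qquad\|b\|^2=73,\qquad a^\dagger b=19-5i\sqrt3,\qquad P=876,\qquad c^2=\frac{436}{876}=\frac{109}{219},\\
A=(109,\,880,\,763),\qquad B=(-15,\,238,\,213),\\
a\times b=\tfrac12\left(-23+15i\sqrt3,\;-12,\;7-11i\sqrt3\right).
\end{gathered}
\end{equation}
The masses are $m_{3,2}=m_*(\sqrt{876}\pm\sqrt{436})$. With $\kappa=1/\sqrt{109\cdot219}=1/\sqrt{23871}$, Eq.~\eqref{moduli} becomes
\begin{equation}
\begin{aligned}
\left(|U_{\alpha i}|^2\right)&=\frac1{880}\pmatr{602&139+18451\kappa&139-18451\kappa\\72&404-8324\kappa&404+8324\kappa\\206&337-10127\kappa&337+10127\kappa}\\
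&=\pmatr{0.68409&0.29366&0.02225\\0.08182&0.39787&0.52031\\0.23409&0.30847&0.45744}.
\end{aligned}
\end{equation}
In the standard parametrisation, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$,
\begin{equation}
s_{13}^2=|U_{e3}|^2=0.022248,\qquad s_{12}^2=\frac{|U_{e2}|^2}{c_{13}^2}=0.30034,\qquad s_{23}^2=\frac{|U_{\mu3}|^2}{c_{13}^2}=0.53215,
\end{equation}
and
\begin{equation}
\cos\delta_{\rm CP}=\frac{|U_{\mu1}|^2-s_{12}^2c_{23}^2-c_{12}^2s_{23}^2s_{13}^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}}=-0.9816\,.
\label{cosd}
\end{equation}

The sign of $\sin\delta_{\rm CP}$ follows from the Jarlskog invariant $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta_{\rm CP}$. In our convention $H=m^\nu m^{\nu\dagger}=U^*\,{\rm diag}(0,m_2^2,m_3^2)\,U^T$, and so
\begin{equation}
{\rm Im}\,(H_{e\mu}H_{\mu\tau}H_{\tau e})=-J\,m_2^2m_3^2\,(m_3^2-m_2^2).
\end{equation}
Setting $m_*=1$, Eq.~\eqref{mnu} gives
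\begin{equation}
H_{e\mu}=109+129i\sqrt3,\qquad H_{\mu\tau}=311-679i\sqrt3,\qquad H_{\tau e}=272+37i\sqrt3 .
\end{equation}
Their product has imaginary part $1758240\sqrt3$. Since $m_2m_3=440$ and $m_3^2-m_2^2=16/\kappa$, we obtain
\begin{equation}
J=-\frac{999}{1760\sqrt{7957}}=-0.006363\,.
\end{equation}
Thus $\sin\delta_{\rm CP}=-0.1908$, which is consistent with Eq.~\eqref{cosd} and gives $\delta_{\rm CP}=191.0^\circ$. The conjugate vacuum has the opposite $J$.

\end{document}
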